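# Complete conserved Hamiltonians for dissipative systems: a necessary and sufficient condition for nonlinear oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which equations $\ddot x=\Phi(x,\dot x)$ have smooth, single-valued, time independent Hamiltonians that describe motions for their whole duration. Suppose that $\Phi$ grows at most quadratically in the velocity and that the equilibria are isolated. Then such Hamiltonians exist for an open dense set of initial data if and only if no solution passes twice through the same position, in the same direction, with different speeds. No integrability condition is involved. For damped Liénard equations the criterion becomes a sharp threshold on the damping. In contrast, a regular time independent Lagrangian exists on an open dense invariant set whenever the equilibria are finite in number. For a globally stable oscillator one must delete exactly one trajectory at a focus and exactly two at a node. For the underdamped harmonic oscillator and its nonlinear generalizations we give such Lagrangians in elementary form.

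## I. Introduction

Friction contracts areas in the plane of position and velocity, while a Hamiltonian flow preserves areas in the plane of position and momentum. These facts are compatible because the momentum may be a nonlinear function of the velocity. The standard example is the damped harmonic oscillator (DHO), which has time independent Lagrangians and Hamiltonians [1,2]. Gladwin Pradeep, Chandrasekar, Senthilvelan and Lakshmanan [3] carried these structures, by a nonlocal transformation, to the class

$$\ddot x+\frac{g'}{g}\dot x^2+\alpha\frac{f}{g}\dot x+\lambda\frac{fF}{g^2}=0,\qquad F(x)=\int_0^x f. \tag{1}$$

They also asked how the dissipative systems with a conservative Hamiltonian description can be isolated and classified.

Most later work seeks closed formulas. The Jacobi last multiplier produces Lagrangians for special families [4], and complex power Hamiltonians are known for linear equations [5]. Demina [6] classified the Liouvillian integrable polynomial Liénard equations outside a resonant case; see also [7]. At the other extreme, every scalar second order equation has a Lagrangian locally, as Darboux showed [8]. Local constructions for dissipative equations are discussed in [9,10]. Global questions have been studied when the symplectic structure may be chosen freely [11], and for equations with no term linear in the velocity [12].

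To our knowledge, none of these works decides when a Hamiltonian $H(x,p)$ can follow a damped motion from beginning to end. The question matters already for (1): in the underdamped regime, the Hamiltonian and Lagrangian of [3] become singular twice in every oscillation.

In this paper we answer it for

$$\ddot x=\Phi(x,\dot x),\qquad \Phi\in C^\infty(\mathbb R^2), \tag{2}$$

under two standing assumptions:

- **(A1)** For every $R$ there is $C_R$ with $|\Phi(x,v)|\le C_R(1+v^2)$ for $|x|\le R$.
- **(A2)** The zeros of $\Phi(x,0)$ are isolated.

Assumption (A1) holds for every equation of degree at most two in $\dot x$, in particular for (1) with $g>0$. We obtain a necessary and sufficient condition for a Hamiltonian description. It is met by oscillators that have no closed-form integral at all, and it shows that the underdamped singularity of the Hamiltonian cannot be removed. The singularity of the Lagrangian can be removed, and we do so.

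The paper is arranged as follows. Section II recalls the DHO and fixes the definitions. Section III proves the general criterion. Section IV specializes it to globally stable oscillators and finds the critical damping. Section V treats examples, including those of [3]. Section VI gives the Lagrangian description, and Section VII concludes.

## II. Hamiltonian structure of the DHO and completeness

### A. Damped harmonic oscillator

Consider $y''+\alpha y'+\lambda y=0$ with $\alpha,\lambda>0$. The Hamiltonians of [2,3] behave in two different ways.

**Cases 1, 2: $\alpha^2\ge4\lambda$.** For strict inequality and for equality they are, respectively,

$$H=\frac{r-1}{r-2}\,p^{\frac{r-2}{r-1}}-\frac{r-1}{r}\alpha py,\qquad H=\log p-\frac\alpha2py,$$

where $p>0$ and $r=\frac{\alpha}{2\lambda}(\alpha\pm\sqrt{\alpha^2-4\lambda})$. Since $p'$ is a constant multiple of $p$, no solution leaves the domain of $H$.

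**Case 3: $\alpha^2<4\lambda$.** With $\omega=\frac12\sqrt{4\lambda-\alpha^2}$,

$$H=\tfrac12\log[y^2\sec^2(\omega py)]-\tfrac\alpha2py .$$

Every solution leaves the domain of $H$ when it reaches $y=0$.

The following definition expresses the property that holds in Cases 1 and 2.

**Definition.** A smooth real function $H$ on an open set $W$ of the $(x,p)$ plane is a *complete Hamiltonian* for (2) if, for every maximal solution $(x(t),p(t))$ of Hamilton's equations in $W$, the function $x(t)$ is a maximal solution of (2). We say that $H$ *represents* these solutions.

The Legendre map $\Lambda(x,p)=(x,H_p)$ is not required to be invertible, although it will be in all our constructions.

### B. From an integral of motion to a Hamiltonian

Write $v=\dot x$ and $X=v\partial_x+\Phi\partial_v$. A set is *invariant* if it contains the whole trajectory of each of its points. A *regular Lagrangian* on an open set is a smooth $L(x,v)$ with $X(L_v)=L_x$ and $L_{vv}\ne0$. The next lemma is the classical multiplier construction [2,4,8].

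**Lemma 1.** *Let $U$ be open and free of equilibria, and let $E$ be an integral of motion on $U$ without critical points. Then*

$$dE=M\,(v\,dv-\Phi\,dx) \tag{3}$$

*with $M$ smooth and nowhere zero. If $p\in C^\infty(U)$ satisfies $p_v=M$, then $L=vp-E$ is a regular Lagrangian. If moreover $U$ is invariant and $(x,v)\mapsto(x,p)$ is injective, then $H(x,p)=E$ is a complete Hamiltonian representing the solutions in $U$. Conversely, a regular Lagrangian gives (3) with $p=L_v$, $E=vp-L$ and $M=L_{vv}$.*

*Proof.* Both one-forms in (3) are nonzero and annihilate $X$, so they are proportional. When $p_v=M$, equation (3) is equivalent to $dE=v\,dp-(Xp)\,dx$, and hence to $dL=p\,dv+(Xp)\,dx$. These are the Hamilton and Euler–Lagrange equations. ∎

### C. Turning points and retracing solutions

From now on, solutions are maximal and nonconstant. At a *turning point* we have $v=0$ and $\Phi\neq0$. Turning points are therefore nondegenerate maxima and minima of $x(t)$. They alternate, and they persist under perturbation.

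They divide a trajectory into *arcs*. Each arc is a graph $v(x)$ over an open interval, its *range*. An arc that does not end at a turning point, in a given time direction, is *terminal*.

We call a solution *retracing* if there are times $t_1,t_2$ with

$$x(t_1)=x(t_2),\qquad \dot x(t_1)\dot x(t_2)>0,\qquad \dot x(t_1)\ne\dot x(t_2). \tag{4}$$

This property is open in the initial data and in any parameters. We shall use three elementary facts.

**(P1)** On an arc, $|d\log(1+v^2)/dx|\le2C_R$ while $|x|\le R$. Hence a half-trajectory with bounded $x$ has bounded $v$ and lasts for infinite time. On a terminal arc, either $x\to\pm\infty$ or $(x,v)$ tends to an equilibrium $(\xi,0)$.

**(P2)** A vertical segment that misses $v=0$ is transversal to $X$. By the Poincaré–Bendixson monotonicity lemma [13], a periodic trajectory meets it in at most one point, and the successive crossings of a nonperiodic trajectory are strictly monotone. Thus retracing solutions are not periodic, and nonperiodic solutions are not recurrent.

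**(P3)** A nonperiodic solution is retracing if and only if it has three consecutive arcs of which the first and third have overlapping ranges. This always happens if it has three turning points.

To see (P3), take four consecutive ranges $J_0,\dots,J_3$. One of $J_1,J_2$ contains the other. If $J_2\subset J_1$, then $J_3$ meets $J_1$; otherwise $J_0$ meets $J_2$. With at most two turning points, only the first and third arcs can have the same direction.

## III. A general class of nonlinear oscillators: Hamiltonian description

**Theorem 1.** *Under (A1) and (A2), no retracing solution is represented by any complete Hamiltonian. Moreover, the following are equivalent.*

*(a) Equation (2) has no retracing solution.*

*(b) Some open dense subset of the $(x,v)$ plane is a disjoint union of invariant open sets, each of which is the diffeomorphic Legendre image of the domain of a complete Hamiltonian.*

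*(c) The initial data of the solutions represented by complete Hamiltonians are dense.*

Clearly (b) implies (c). Since retracing is an open property, the first assertion shows that (c) implies (a). We prove the first assertion in Subsection A, and (a)⇒(b) in Subsections B and C.

### A. The obstruction

Let $H$ be complete on $W$. Then $H_pH_{xp}-H_xH_{pp}=\Phi(x,H_p)$ on $W$. Differentiating with respect to $p$ gives

$$\frac{d}{dt}H_{pp}=\Phi_v\,H_{pp}$$

along Hamilton's flow. At a turning point the first identity reads $\dot p\,H_{pp}=\Phi\ne0$. So $H_{pp}$ has a fixed nonzero sign along any solution with a turning point.

Suppose that $H$ represents a retracing solution. We first show that one half of the curve $(x(t),p(t))$ is bounded.

After the reflection $p\to-p$ if necessary, $\dot p$ has the sign of $\ddot x$ at every turning point. The curve has no self-intersection, because its image under $\Lambda$ has none. Its arcs are therefore disjoint graphs $p=P_k(x)$, $x\in J_k$, and they obey the following rule.

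> A rightward arc lies above each adjacent leftward arc on their common range.

Indeed, this holds near the shared turning point, and the graphs cannot cross.

By (P3), choose consecutive arcs $0,1,2$ and a point $c\in J_0\cap J_2$. The rule is preserved by $(x,p)\to(-x,-p)$, and by $x\to-x$ combined with time reversal. We may therefore assume that arcs 0 and 2 move rightward and that $P_2(c)<P_0(c)$.

Write $J_1=(a,b)$ and $J_2=(a,\eta)$. For $x\ge c$, arc 2 lies between arcs 1 and 0, which meet at $x=b$. Hence $\eta\le b$. If arc 2 is terminal, the forward half of the curve is bounded.

Otherwise arc 2 ends at a turning point, and $\eta<b$. Let $D_1$ be the bounded region between arcs 1 and 2 over $J_2$. By the rule, arc 3 leaves arc 2 on the side facing arc 1. It can meet neither arc, so it stays in $D_1$. If it ends at a turning point, the region $D_2$ between arcs 2 and 3 lies in $D_1$, and the same argument confines arc 4 to $D_2$. By induction all later arcs lie in $D_1$. This proves the claim.

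Now let $O\subset W$ be the nonempty invariant open set of points that give retracing solutions. Each point of $O$ has a bounded half-trajectory. Hence, for some $N$ and one of the time directions, say forward, the set

$$O_N=\{z\in O:\ \text{the forward trajectory of }z\text{ stays in }x^2+p^2\le N^2\}$$

has positive finite area. It is measurable because it is closed in $O$.

By (P1) and completeness, these forward trajectories exist for all time. The time-one map sends $O_N$ injectively into itself and preserves area. The Poincaré recurrence theorem gives a recurrent point in $O_N$. Its image under $\Lambda$ is recurrent and nonperiodic, contrary to (P2). ∎

### B. Bands of trajectories

Let $S'$ be an open vertical segment missing $v=0$, with coordinate $s$. Call it *uniform* in either of the following cases.

- All trajectories through $S'$ are periodic.
- No trajectory returns to $S'$; the number of turning points in each time direction, finite or infinite, is independent of $s$; and the limit $\xi\in[-\infty,\infty]$ of $x$ on each terminal arc is independent of $s$.

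A *band* is the union $B$ of the trajectories through a compact subsegment $S$ of a uniform segment. The corresponding *open band* is obtained from the interior of $S$. The function $E=s$, extended along trajectories, is a smooth integral without critical points on a connected neighbourhood of $B$. Changing its sign if necessary, we have $M>0$ in (3).

**Lemma 2.** *Suppose that either (i) no solution is retracing, or (ii) there are finitely many equilibria. Then every nonempty invariant open set contains a band.*

*Proof.* Take a vertical segment in the set, missing $v=0$. We shrink it finitely many times.

If a subsegment consists of periodic points, we are done. Otherwise nonperiodic points are dense in it. If some trajectory returns to the segment, then so does a nonperiodic one, starting at $z$ and returning at $z'\ne z$. By continuity and (P2), no trajectory returns to a sufficiently short subsegment around $z$. We may thus assume that there are no returns.

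Next we make the numbers of turning points constant.

*Case (i).* By (P3) these numbers are at most two. They are lower semicontinuous in $s$, so they are constant on a subsegment.

*Case (ii).* Let $Z$ be the finite set of equilibrium positions. For $a\notin Z$, let $\eta(a)\in[-\infty,\infty]$ be the far end of the range of the arc leaving $(a,0)$ in forward time. On each component of $\mathbb R\setminus Z$ these arcs are nested graphs, so $\eta$ is monotone. The arc is terminal exactly when $\eta(a)\in Z\cup\{\pm\infty\}$. Hence the set $A$ of positions of last turning points is a finite union of intervals and points.

Shrink the segment so that it avoids the finitely many trajectories through $\partial A\times\{0\}$. Shrink it further so that either all or none of its trajectories have a future turning point. If the $k$th turning point exists for all $s$, it depends continuously on $s$ and avoids $\partial A$. It is then the last one for all $s$ or for none. By induction the forward number is constant. The backward direction is treated in the same way.

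Finally, shrink the segment so that the forward terminal arcs, if present, all cross a common position. They are then ordered graphs, and (P1) shows that $\xi(s)$ is monotone. By (A2) it takes only countably many values, so it is constant on a subsegment. Do the same in backward time. ∎

Take a maximal family of pairwise disjoint open bands. Its union is dense, since otherwise the complement of its closure would be an invariant open set and would contain another band. It therefore suffices to work on a single band.

### C. Construction of the Hamiltonian

Assume (a), and let $B$ be a band. Let $K$ be the set of at most two equilibria that are limits of its terminal arcs.

A periodic band is compact. A nonperiodic band has at most two turning points on each trajectory. It is then the union of a compact set and two terminal regions, each lying between two graphs. In both cases $B$ is closed in $\mathbb R^2\setminus K$. Using a cutoff function, extend $M|_B$ to a smooth positive function $\widetilde M$ on $\mathbb R^2\setminus K$.

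Let $(\xi,0)\in K$. No trajectory of $B$ crosses the line $x=\xi$ in the direction of its terminal arc at $\xi$, since it would then be retracing. Thus $B$ meets this line on at most one side of the equilibrium. Choose a smooth function $v_0(x)$ such that $(\xi,v_0(\xi))$ lies on that side whenever $B$ meets the line. Put

$$p(x,v)=\int_{v_0(x)}^{v}\widetilde M(x,w)\,dw . \tag{5}$$

For $(x,v)\in B$ the path of integration avoids $K$. Hence $p$ is smooth on the open band and $p_v=M$. Since $\widetilde M>0$, the function $p$ is strictly increasing on every vertical section of $B$, even a disconnected one. So $(x,p)$ is injective, and Lemma 1 gives a complete Hamiltonian. This completes the proof of Theorem 1. ∎

## IV. Globally stable oscillators: Hamiltonian structure and critical damping

Call (2) a *damped oscillator* if $x\Phi(x,0)<0$ for $x\neq0$ and the origin is globally asymptotically stable. Maxima then occur at $x>0$ and minima at $x<0$. There are no periodic solutions. Forward terminal arcs tend to the origin, and backward terminal arcs come from $x=\pm\infty$.

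### A. A single Hamiltonian

We use the converse Lyapunov theorem [14]: there is a smooth proper function $V\ge0$, vanishing only at the origin, with $XV<0$ elsewhere.

Every nonconstant trajectory crosses $C=\{V=1\}$ exactly once, transversally. Projection along trajectories is therefore a submersion from the punctured plane onto $C$. In particular $C$ is connected, so it is a circle.

Let $E$ be the pullback of an angle coordinate on $C$. With a suitable orientation, (3) defines a smooth $M>0$ on the whole punctured plane. After any one trajectory is deleted, $E$ is single-valued and takes values in an open interval of length $2\pi$.

**Theorem 2.** *For a damped oscillator the following are equivalent.*

*(a) No solution is retracing.*

*(b) Every solution has at most one turning point.*

*(c) There are two solutions without turning points, coming from $x=+\infty$ and from $x=-\infty$.*

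*(d) A single complete Hamiltonian represents all nonconstant trajectories except two.*

*Proof.* (a)⇒(b). Suppose that a maximum $b>0$ is followed by a minimum $a<0$. The arc before $b$ covers a neighbourhood of $x=0$, and the arc after $a$ covers $(a,0)$. The solution is retracing by (P3). The opposite order is symmetric.

(b)⇒(c). Consider the solutions through $(1,-w)$, $w>0$. Those with a past turning point and those with a future turning point form disjoint open sets of values of $w$.

The first set contains all small $w$. The second is also nonempty: the solution through $(0,-1)$ must turn later, so it has no earlier turning point and has crossed $x=1$. By connectedness, some $w$ belongs to neither set. This gives the solution from $+\infty$, and the other is found in the same way.

(c)⇒(d). The two trajectories and the origin form a continuous graph $v=\psi(x)$ over $\mathbb R$. The regions $U_+$ above it and $U_-$ below it are invariant. Choose a smooth $v_0>\max(1,|\psi|)$ and define

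$$H=E,\qquad p=\int_{\pm v_0(x)}^{v}M(x,w)\,dw\mp2\pi\quad\text{on }U_\pm . \tag{6}$$

On each region $p$ is smooth and strictly increasing in $v$. On $U_+$, for $v>v_0$,

$$\int_{v_0}^vM\,dw\le\int_{v_0}^v wM\,dw=E(x,v)-E(x,v_0)<2\pi .$$

Thus $p<0$ on $U_+$, and similarly $p>0$ on $U_-$. Hence $(x,p)$ is injective on $U_+\cup U_-$, and Lemma 1 applies.

(d)⇒(a) follows from Theorem 1. ∎

### B. Critical damping for Liénard equations

Consider

$$\ddot x+\alpha f(x)\dot x+h(x)=0,\qquad\alpha>0. \tag{7}$$

Assume that $f>0$ and $xh>0$ for $x\ne0$, and that $|F|$ and $\int_0^xh$ tend to infinity as $|x|\to\infty$. By LaSalle's principle, applied to $\frac12v^2+\int_0^xh$, this is a damped oscillator. Define

$$\alpha_+=\inf_\rho\ \sup_{x>0}\ \frac{\rho'(x)+h(x)/\rho(x)}{f(x)}, \tag{8}$$

where $\rho$ ranges over the positive $C^1$ functions on $(0,\infty)$ with $\rho(0+)=0$. Define $\alpha_-$ in the same way from $f(-x)$ and $-h(-x)$, and put $\alpha^*=\max(\alpha_+,\alpha_-)$.

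Formula (8) and the barrier argument below are modelled on the theory of minimal wave speeds of Hadeler and Rothe [15]. What is new is their connection with Hamiltonian structure.

**Corollary 3.** *The statements of Theorem 2 hold for (7) if and only if $\alpha\ge\alpha^*$. Let $\kappa=h/(fF)$, and let $\kappa_0$ be the largest of the four lower limits of $\kappa$ at $0^\pm$ and $\pm\infty$. Then*

$$2\sqrt{\kappa_0}\le\alpha^*\le2\sqrt{\sup\kappa}. \tag{9}$$

*Proof.* If (c) holds, then $\rho=-\psi$ satisfies $\rho'+h/\rho=\alpha f$ for $x>0$. Thus $\alpha\ge\alpha_+$, and likewise $\alpha\ge\alpha_-$.

Conversely, let $\alpha>\alpha^*$, and choose $\rho$ with $\rho'+h/\rho\le\alpha f$. On the arc leaving a maximum $(a,0)$, the speed $w=-v$ satisfies

$$(w-\rho)'\ge\frac{h}{\rho w}(w-\rho).$$

Since $w<\rho$ near $a$, it follows that $w<\rho$ on all of $(0,a)$. The arc therefore tends to the origin, and no turning point follows a maximum. The same holds for minima, so (b) is true. Retracing is open in $\alpha$, so a positive finite endpoint $\alpha=\alpha^*$ is included.

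The choice $\rho=\sqrt{\sup\kappa}\,F$ gives the upper bound in (9). For the lower bound, assume (c) and put $m=-\psi/F$ for $x>0$. Then $0<m<\alpha$, because $-\psi'<\alpha f$. Also

$$\frac{dm}{d\log F}=\alpha-m-\frac\kappa m\le\alpha-2\sqrt\kappa .$$

If the right side were below a negative constant near $0$ or near $\infty$, then $m$ would be unbounded. The side $x<0$ is symmetric. ∎

## V. Generalized modified Emden, Mathews–Lakshmanan and other oscillators

Throughout this section the parameters are positive, and "Hamiltonian" means that the statements of Theorem 1 hold.

**The class (1).** Let $f,g>0$. The transformation of [3],

$$y=F(x),\qquad y'=g(x)\dot x,\qquad d\tau=(f/g)\,dt, \tag{10}$$

identifies the phase plane with a vertical strip around the origin in that of the DHO. It preserves (4). Solutions of the DHO have at most one turning point when $\alpha^2\ge4\lambda$, and they spiral otherwise. Hence (1) is Hamiltonian exactly when $\alpha^2\ge4\lambda$.

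This includes the damped Mathews–Lakshmanan oscillator, for which $g=(1+\lambda_1x^2)^{-1/2}$ and $f=g^3$. When $\alpha^2<4\lambda$, no other choice of integral or momentum can give a complete Hamiltonian for the spiralling motions.

**Generalized modified Emden equation.** Consider $\ddot x+\alpha x^q\dot x+\beta x^{2q+1}=0$ with $q$ a nonnegative integer.

*Case 1: $q$ even.* Here $\kappa=\beta(q+1)$. By (9) the equation is Hamiltonian exactly when $\alpha^2\ge4\beta(q+1)$.

*Case 2: $q$ odd.* The equation is invariant under $x(t)\to-x(-t)$. An arc between two turning points crosses $x=0$, so its two neighbouring arcs are mirror images. If their ranges overlap, they cross $x=0$ at the same point of the phase plane, and the solution is periodic. By (P3) the equation is Hamiltonian for all $\alpha,\beta$.

**An oscillator without a closed-form integral.** For

$$\ddot x+\alpha(1+x^2)\dot x+x=0$$

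we have $\kappa=[(1+x^2)(1+x^2/3)]^{-1}$, so $\alpha^*=2$. A polynomial Liénard equation with $\deg h\le\deg f$ has no Liouvillian first integral unless $h$ is a constant multiple of $f$ [16]. This equation thus lies outside all the Liouvillian families. Nevertheless, for $\alpha\ge2$ it has a single complete Hamiltonian for all but two trajectories.

**Damped pendulum.** For $\ddot x+\alpha\dot x+\sin x=0$, maxima lie in $(0,\pi)$ modulo $2\pi$. If $\alpha\ge2$, the barrier $\rho=x$ shows, as in Corollary 3, that no turning point follows a maximum. Minima are symmetric. If $\alpha<2$, the origin is a focus. So the pendulum is Hamiltonian exactly when $\alpha\ge2$.

**Duffing and van der Pol oscillators.** For $\ddot x+\alpha\dot x+x+x^3=0$ we have $\kappa=1+x^2$, so $\alpha^*=\infty$ and no amount of damping suffices. For the van der Pol equation, every solution approaching the limit cycle is retracing, so none of them is represented by a complete Hamiltonian.

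## VI. Lagrangian description

A Lagrangian does not require $(x,p)$ to be injective. This removes the obstruction of Section III.

### A. Existence in general

**Theorem 4.** *If (A1) holds and there are finitely many equilibria, then (2) has a regular time independent Lagrangian on an open dense invariant set.*

*Proof.* By Lemmas 1 and 2 it suffices to solve $p_v=M$ on each open band. On a periodic band, use (5) with $K=\varnothing$.

On a nonperiodic band, $(s,t)$ are global coordinates. Consider the $k$th arcs of its trajectories. If they join two turning points, the positions of these points fill two compact intervals on which $\Phi(x,0)$ has opposite signs. The intervals are therefore disjoint, and all the $k$th arcs cross some common interval $|x-c_k|\le\delta_k$. The same is true of terminal arcs, because their limit $\xi$ is constant.

The cross-sections at the $c_k$ divide the band into consecutive pieces. Enlarge the pieces so that neighbours overlap over $|x-c_k|\le\delta_k$.

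A piece containing a turning point is compact. On it, extend $M$ smoothly to the plane and integrate from $v=0$. A terminal piece lies between two graphs, and on it we integrate $M$ from one of them.

On each overlap, replace the two resulting solutions $p_k,p_{k+1}$ by $\chi p_k+(1-\chi)p_{k+1}$. Here $\chi(x)$ is smooth, equal to 1 on the side of the first piece and to 0 on the side of the second. Since $\chi$ depends only on $x$, the equation $p_v=M$ is preserved. ∎

In particular, the Duffing and van der Pol oscillators have such Lagrangians. By Theorem 1, the associated Hamiltonians cannot be single-valued on an invariant open set that contains a retracing solution.

### B. The smallest exceptional set

For a damped oscillator the origin must be excluded. Indeed, a continuous integral is constant near it, which contradicts (3) with $M\neq0$.

**Theorem 5.** *Consider a damped oscillator.*

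*(i) Suppose that a trajectory $\Gamma$ has infinitely many turning points in forward time, as happens at a hyperbolic focus. Then there is a regular Lagrangian on the punctured plane minus $\Gamma$, but none on the punctured plane.*

*(ii) Suppose that terminal arcs reach the origin from both sides, as happens at a hyperbolic node. Then there is a regular Lagrangian on the punctured plane minus two trajectories, but none on the punctured plane minus one.*

*Proof of existence.* Let $\Sigma$ consist of the origin and the deleted trajectories. In case (ii), delete one trajectory arriving from each side. Let $U$ be the complement of $\Sigma$, and take $E$ and $M$ from Section IV A. Put

$$p_0=\int_0^vM\,dw,\qquad p_\pm=\int_{\pm1}^vM\,dw .$$

The function $p_0$ is smooth for $x\ne0$. The function $p_\pm$ is smooth off the half-axis $x=0$, $\pm v\le0$.

The set $U\cap\{x=0\}$ is a union of disjoint intervals $T_j$. Near each endpoint of $T_j$, the set $\Sigma$ is a single graph over $x$. In case (i) this is because no $T_j$ ends at the origin. In case (ii) the two terminal arcs join to form a graph through the origin. If $T_j$ is unbounded, (P1) shows that $\Sigma$ has no points with $|x|\le1$ and very large velocity of that sign, since the arc through such a point would cross $T_j$.

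Consequently, for small $\delta_j$, the component $R_j$ of $U\cap\{|x|<\delta_j\}$ containing $T_j$ meets $x=0$ only in $T_j$. The sets $R_j$ are pairwise disjoint.

Let $\chi$ be smooth, equal to 1 near 0 and supported in $[-\frac12,\frac12]$. Define

$$p=\chi(x/\delta_j)\,p_\pm+\big(1-\chi(x/\delta_j)\big)\,p_0\quad\text{on }R_j,$$

where the sign is that of $v$ on $T_j$, and set $p=p_0$ elsewhere. A sufficiently small disc in $U$ around a point with $x\neq0$ either misses the supports of all these modifications or lies in a single $R_j$. Hence $p$ is smooth on $U$ and $p_v=M$. Lemma 1 gives the Lagrangian.

*Proof of minimality.* Let $E$, $M$ and $p$ now come from an arbitrary regular Lagrangian. On the positive $x$ axis, $E_x=-\Phi M\ne0$.

In case (i), $E$ would be strictly monotone on this half-axis. This is impossible because $\Gamma$ meets it twice.

In case (ii), let $v=\psi(x)$ be a terminal arc arriving from the right. For small $a>0$, the arc leaving $(a,0)$ lies between $\psi$ and $v=0$, so it tends to the origin. In particular every trajectory ends with a terminal arc. By symmetry, assume that the one deleted trajectory arrives from the left.

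For small $\varepsilon$, the Lagrangian is then defined on $0<x<\varepsilon$, $|v|\le\varepsilon$, and near $(0,\pm\varepsilon)$. Its Hessian $M$ has one sign on this rectangle. Take the arcs $v_1(x),v_2(x)$ leaving two distinct points $(a_1,0),(a_2,0)$ close to the origin. For small $x>0$,

$$0<|E(a_1,0)-E(a_2,0)|=\Big|\int_{v_1(x)}^{v_2(x)}wM\,dw\Big|\le|\psi(x)|\,\big|p(x,\varepsilon)-p(x,-\varepsilon)\big| .$$

The right side tends to zero as $x\to0^+$, a contradiction. ∎

Part (ii) also shows that the number two in Theorem 2(d) is optimal among Hamiltonians whose Legendre map is a diffeomorphism.

### C. Elementary Lagrangians in the underdamped regime

For the underdamped DHO, Theorem 5(i) can be realized in closed form. We start from complex powers of a linear form, as in the overdamped formulas of [2,3] and their complex versions [5]. We then choose a real combination whose Hessian does not vanish.

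Let $\alpha>0$ and $\alpha^2<4\lambda$, and put

$$w=y',\qquad \mu=-\frac\alpha2+i\omega,\qquad \sigma=-\frac{\bar\mu}{\mu},\qquad u=w-\bar\mu y .$$

Then $u'=\mu u$ and $\bar u=u-2i\omega y$. Off the origin and the trajectory $u=-e^{\mu\tau}$, we can write uniquely $u=e^{\mu\tau+i\theta}$ with $\tau\in\mathbb R$ and $|\theta|<\pi$. This fixes a branch of $\log u$. The function

$$I=u^\sigma\bar u=e^{i(\sigma-1)\theta},\qquad \sigma-1=-\frac{\alpha^2}{2\lambda}-i\frac{\alpha\omega}{\lambda},$$

is a complex integral of motion.

Since $u+\sigma\bar u=(\sigma+1)w$, the multiplier of $I^m$ in (3) is $m(\sigma+1)u^{m\sigma-1}\bar u^{m-1}$. A primitive of it with respect to $w$ is

$$p_m=m(\sigma+1)\sum_{j=0}^{m-1}\binom{m-1}{j}(-2i\omega y)^j\,\frac{u^{m\sigma+m-1-j}}{m\sigma+m-1-j}.$$

No denominator vanishes, because $\sigma$ is not real. By the computation in Lemma 1, every finite sum

$$\hat L(y,w)=\operatorname{Re}\sum_{m\ge1} a_m\,(w\,p_m-I^m) \tag{11}$$

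satisfies the Euler–Lagrange identity. It is real analytic on the cut plane, including at $y=0$. It is regular provided that $\operatorname{Re}\sum a_mI^m$ has nonzero derivative with respect to $\theta$.

**Case 1: $\alpha^2\le\lambda$.** One term suffices:

$$\hat L=\operatorname{Re}\frac{u^{\sigma+1}}{\sigma(\sigma+1)},\qquad \hat L_{ww}=e^{\alpha\tau+\alpha\omega\theta/\lambda}\cos\frac{\alpha^2\theta}{2\lambda}>0 . \tag{12}$$

**Case 2: $\lambda<\alpha^2<4\lambda$.** The modulus of $I$ is strictly increasing in $\theta$. Thus $I([-\pi,\pi])$ is a simple compact arc avoiding 0. By Runge's theorem, $1/[i(\sigma-1)I]$ is a uniform limit of polynomials in $I$ on this arc. Choose $Q(I)=\sum a_mI^m$ so that $Q'$ is a sufficiently close approximation. Then $d\operatorname{Re}Q(I)/d\theta$ is uniformly close to 1, and (11) is regular.

Finally, let $L(x,v)=\hat L(F(x),g(x)v)$, as in [3], with $g>0$. By (10),

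$$\frac{d}{dt}L_v=g'v\,\hat L_w+f\hat L_y=L_x,\qquad L_{vv}=g^2\hat L_{ww}\ne0 .$$

So every underdamped equation (1) has a regular Lagrangian that is elementary in $F$ and $g\dot x$. It is defined off the preimage of a single spiral and its centre, and every motion outside that set stays in its domain throughout.

## VII. Conclusion

For equations (2) satisfying (A1) and (A2), we have answered the classification question of [3] for complete Hamiltonians. They exist for a dense set of initial data exactly when a particle that revisits a position in the same direction always does so with the same speed. For globally stable oscillators this singles out the overdamped systems. One Hamiltonian then covers all but two trajectories, and for Liénard equations the threshold is given by (8).

Regular time independent Lagrangians exist much more widely. We have found the least number of trajectories that must be deleted at a focus and at a node, and have given elementary Lagrangians of this kind for the underdamped class (1).

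The general constructions use an integral defined by the flow, followed by a quadrature. They are not closed formulas, and the examples of Section V show that closed formulas cannot be expected in general. We have not treated forces that grow faster than quadratically in the velocity, or systems with several degrees of freedom.
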